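# Arithmetic gravity is flat: a classification of Néron models with a metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Schmidt describes space-time by a smooth, separated algebraic space over a number ring which carries a metric and has the Néron mapping property. He determines the generic fibre under the assumption that it is a commutative algebraic group. We remove this assumption and impose no finiteness condition in its place. Every geometric component of the generic fibre is a torus bundle over an étale quotient of an abelian variety, and the metric is invariant and flat. Conversely, all such bundles occur. In particular, the arithmetic Einstein equations have no curved solutions. Up to dimension five, the generic fibre is covered by a semi-abelian variety. In dimension six it need not be.

## Preface

Throughout, $K$ is a number field with algebraic closure $\bar K\subset\mathbb C$, and $S$ is a non-empty open subscheme of $\operatorname{Spec}\mathcal O_K$. The case of physical interest is $S=\operatorname{Spec}\mathcal O_K$.

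In [Sch], general relativity is formulated for algebraic spaces $X\to S$. The solutions are called *models of type (GR)*, and the generic fibre $X_K$ is their *archimedean component*. The structure theorem of [Sch], section 3.3, concerns *models of type (SR)*, for which $X_K$ is assumed to be a commutative algebraic group. It states that $X_K$ is then an extension of an abelian variety by a torus. The curved solutions in [Sch] are all defined over a field. The structure of a general model of type (GR) is left open there, and I know of no later work which settles it.

The closest results come from complex geometry. A compact Kähler manifold with a holomorphic Riemannian metric is covered by a torus [IKO], and the same holds for Moishezon manifolds [BD]. Druel and Lo Bianco [DL] classify projective log smooth pairs whose logarithmic tangent bundle is numerically flat, or has a holomorphic connection. Corrêa and Massarenti [CM] obtain semi-abelian varieties from logarithmic conformal structures under further hypotheses on holonomy and monodromy.

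All these results start from a compact space and a structure with prescribed behaviour along the boundary. A model of type (GR) comes with neither. Nor does the Néron property alone provide them, since hyperbolic affine curves have Néron lft-models [LiT]. The main work below is to derive the boundary behaviour from the interplay between the Néron property and the metric.

## Introduction

**0.1 Definition.** A *metric Néron model* is a pair $(X\to S,g)$, where $X$ is a smooth, separated algebraic space over $S$ of relative dimension $n\ge1$, such that:

(i) $g$ is a symmetric section of $\Omega_{X/S}^{\otimes2}$ whose determinant $\eta$ generates $(\Omega^n_{X/S})^{\otimes 2}$;

(ii) for every smooth $W\to S$, every $K$-morphism $W_K\to X_K$ extends to $W\to X$.

Extensions are unique because $X$ is separated. Neither $X$ nor $X_K$ is assumed to be quasi-compact. A model of type (GR) is a metric Néron model satisfying $\mathrm{ric}-\frac12\mathrm{sc}\cdot g=\kappa T$. This equation can be tested on $X_K$.

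**0.2 Definition.** A smooth projective variety $B$ is *hyperelliptic* if it has a finite étale cover by an abelian variety. Abelian varieties and the point are included. A *torus bundle* is a morphism $U\to B$ which is, étale locally on $B$, the projection from $B\times\mathbb G_m^r$. A metric on $U$ is *invariant* if its coefficients in the local frames $db_j,\ d\log t_i$ are functions on $B$. Here the $b_j$ are coordinates on $B$ and the $t_i$ are the coordinates of $\mathbb G_m^r$.

**0.3 Theorem.** *Let $(X\to S,g)$ be a metric Néron model, and let $U$ be a connected component of $X_{\bar K}$.*

a) *$U$ is a torus bundle over a hyperelliptic variety, and $g$ is invariant. In particular, $U$ is a quasi-projective variety.*

b) *$g$ is flat. The universal cover of $(U(\mathbb C),g)$ is $\mathbb C^n$ with a constant metric.*

c) *Conversely, every torus bundle over a hyperelliptic variety over $\bar K$, with any invariant metric, is the geometric generic fibre of a model of type (GR). The base of this model is an open subscheme of $\operatorname{Spec}\mathcal O_{K'}$ for some number field $K'$.*

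**0.4 Corollary.**

a) *Every metric Néron model solves the vacuum Einstein equations, and every model of type (GR) has $\kappa T=0$.*

b) *If $X$ is quasi-compact, then $U$ is hyperelliptic. The points of $X(S)=X_K(K)$ on $U$ then lie in the image of a finitely generated group $A(K')$ under a finite étale map $A\to U$, where $A$ is an abelian variety over a number field $K'$.*

The next theorem says how far Schmidt's structure theorem survives without the group law.

**0.5 Theorem.**

a) *If $n\le5$, then $U$ has a finite étale cover by a semi-abelian variety on which $g$ is translation invariant.*

b) *For a suitable number field $K$, there is a model of type (GR) of relative dimension six over all of $\operatorname{Spec}\mathcal O_K$ whose geometric generic fibre has no such cover.*

Sections 1 and 2 show that $U$ is log Calabi–Yau in a numerical sense. Section 3 combines known results of birational geometry to relate $U$ to a toric bundle. Section 4 returns to arithmetic and identifies $U$ exactly. Sections 5 and 6 treat flatness, existence and the dimension bound.

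## 1 The metric at infinity

Property (ii) is stable under étale base change and under passage to a connected component. We may therefore enlarge $K$ and shrink $S$ whenever we like, and we assume that $X_K$ is geometrically connected. We write $U$ for $X_K$ as well as for $X_{\bar K}$.

Finitely many objects of finite type over $\bar K$ can be *spread out*. This means that they extend over $S$ and keep properties such as being smooth, projective, simple normal crossing (snc), or having geometrically irreducible fibres. The extensions are denoted by script letters.

For a closed point $s\in S$, let $R$ be the completed strict henselization of $\mathcal O_{S,s}$. It has fraction field $L$, algebraically closed residue field $k$ and uniformizer $\varpi$. Put
$$\mathbb D=\operatorname{Spec}R[[t_1,\dots,t_n]],$$
and let $v$ be the $\varpi$-adic valuation of $R[[t]]$. Differentials on $\mathbb D$ are taken in the free module $\bigoplus R[[t]]\,dt_i$.

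**1.1 Lemma.** *Let $A$ be $R$ or $R[[t]]$. Every $K$-morphism $\operatorname{Spec}A[1/\varpi]\to U$ extends to $\operatorname{Spec}A\to X$.*

*Proof.* The map $\mathcal O(S)\to A$ is regular. By Popescu's theorem ([St], Tag 07GC), $A$ is a filtered colimit of smooth $\mathcal O(S)$-algebras $A_i$. As $U$ is locally of finite presentation, the morphism factors through some $\operatorname{Spec}(A_i\otimes K)$. Now apply (ii). □

We will apply this to the following test discs. Let $U_0\subset U$ be a dense quasi-projective open subscheme, and let $(V,D_0)$ be a projective snc pair with $V\setminus D_0=U_0$. Spread it out.

Given a component $D_1$ of $D_0$, choose a $k$-point $y$ of $\mathcal D_1$ lying on no other component. Choose étale coordinates $x_1,\dots,x_n$ of $\mathcal V_R$ centred at $y$, with $\mathcal D_1=\{x_1=0\}$. For $m\ge1$ define $\varphi_m:\mathbb D\to\mathcal V_R$ by
$$x_1=\varpi^m(1+t_1),\qquad x_j=t_j\quad(j\ge2).$$
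Its generic fibre maps to $U_0$. By Lemma 1.1, this map extends to a morphism $\psi_m:\mathbb D\to X_R$.

The powers of $1+t_1$ are linearly independent modulo $\varpi$. Hence, for $h=\sum_i h_i(x_2,\dots,x_n)\,x_1^i\in R[[x]]$,
$$v(\varphi_m^*h)=\min_i\,\big(v(h_i)+mi\big).\tag{1}$$
In particular, $\varphi_m$ and $\psi_m$ send the generic point to the generic point.

**1.2 Proposition.** *For every pair $(V,D_0)$ as above, $g$ is a section of $\Omega^1_V(\log D_0)^{\otimes2}$.*

*Proof.* The frame $d\log x_1,dx_2,\dots,dx_n$ pulls back under $\varphi_m$ to a basis of the differentials on $\mathbb D$. Let $f$ be a coefficient of $g$ in this frame. Since $\psi_m^*g$ is integral, $v(\varphi_m^*f)\ge0$ for all $m$.

Suppose $f$ has a pole along $D_1$. Then $f=\varpi^{-a}x_1^{-b}h$ with $b\ge1$ and $h_0\neq0$. By (1),
$$v(\varphi_m^*f)\le v(h_0)-a-bm,$$
which is negative for large $m$. This is a contradiction. □

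Thus $\eta$ is a section of $2(K_V+D_0)$. It may vanish along the boundary. Where it does not, the Levi-Civita connection $\nabla$ has no poles at all.

**1.3 Lemma.** *Let $(V,D)$ be a projective snc pair over $\bar K$. Let $g$ be a symmetric section of $\Omega^1_V(\log D)^{\otimes2}$ with determinant $\eta\ne0$ in $H^0(V,2(K_V+D))$. Outside the zeros of $\eta$, the connection $\nabla$ maps $\Omega^1_V(\log D)$ into $\Omega^1_V\otimes\Omega^1_V(\log D)$.*

*Proof.* It suffices to work at a general point of a component $D_1=\{x_1=0\}$ along which $\eta$ does not vanish. In the commuting frame $e_1=x_1\partial_1$, $e_j=\partial_j$ $(j\ge2)$, the Koszul formula reads
$$2g(\nabla_{e_i}e_j,e_l)=e_ig_{jl}+e_jg_{il}-e_lg_{ij}.$$
These functions are regular. We must show that they vanish on $D_1$ when $i=1$. The term $e_1g_{jl}$ does.

The restriction of $e_1$ to $D_1$ is independent of the coordinates. So $\theta=g(e_1,\cdot)|_{D_1}$ is a global section of $\Omega^1_V(\log D)|_{D_1}$.

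Let $\mathbb P\to D_1$ be the projective completion of the normal bundle. Its boundary consists of the zero section, the section at infinity and the preimages of the other components of $D$. The pull-back of $\Omega^1_V(\log D)|_{D_1}$ is the logarithmic cotangent bundle of $\mathbb P$, with $x_1$ playing the role of the fibre coordinate.

Hence $\theta$ is a global logarithmic $1$-form on $\mathbb P$. It is closed by [Del], Cor. 3.2.14. This says exactly that $e_jg_{1l}-e_lg_{1j}$ vanishes on $D_1$. □

**1.4 Proposition.** *The complement $U\setminus U_0$ contains only finitely many prime divisors of $U$.*

*Proof.* We work over $\bar K$. Let $F$ be such a divisor. As $U$ is separated, $F$ is determined by its valuation $\operatorname{ord}_F$, and the centre $\xi$ of this valuation on $V$ lies in $D_0$.

Let $E_0\ge0$ be the divisor of $\eta$ as a section of $2(K_V+D_0)$. Let $a\in\mathbb Z_{\ge0}$ be the log discrepancy of $F$ for $(V,D_0)$. Since $\eta$ is a generator along $F$,
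$$0=\operatorname{ord}_F(E_0)+2(a-1).$$
There are two cases.

*Case 1: $a=1$ and $\xi\notin E_0$.* Let $t$ be a uniformizer of $\mathcal O_{U,F}$, and let $\partial$ be a vector field regular along $F$ with $\partial t=1$. Let $M$ be the $\mathcal O_{U,F}$-module generated by $\Omega^1_V(\log D_0)_\xi$. By Lemma 1.3, $M$ is stable under $\nabla_\partial$.

The module $\Omega^1_{U,F}$ is also stable under $\nabla_\partial$. So $\nabla_\partial$ raises every positive pole order along $F$ by exactly one. As $M$ is finitely generated, its elements have no poles. But $M$ contains $d\log x$ for a local equation $x$ of $D_0$, and $\operatorname{ord}_F(x)>0$. Hence this case does not occur.

*Case 2: $a=0$ and $\operatorname{ord}_F(E_0)=2$.* Then $F$ is a log canonical place of the snc pair. So $\xi$ is the generic point of a stratum $x_1=\dots=x_r=0$, and $\operatorname{ord}_F$ is the monomial valuation given by a primitive vector $w\in\mathbb Z_{>0}^r$. There are finitely many strata. We fix one and bound the number of possible $w$.

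Let $\mathfrak m$ be the maximal ideal of $\mathcal O_{V,\xi}$. Use the frame $e_i=x_i\partial_i$ for $i\le r$ and $e_i=\partial_i$ for $i>r$, and put $e_w=\sum w_ie_i$. In monomial coordinates along $F$ we have $e_w=t\partial_t$, and all $e_i$ are regular. Since $g$ is regular along $F$,
$$\operatorname{ord}_F\,g(e_w,e_i)\ge1,\qquad \operatorname{ord}_F\,g(e_w,e_w)\ge2.\tag{2}$$

Thus $e_w$ lies in the kernel $N$ of $g$ modulo $\mathfrak m$. The determinant of $(g_{ij})$ lies in $\mathfrak m^{\dim N}$ and has order two along $F$. So $\dim N\le2$. If $\dim N=1$, then $w$ is determined.

Let $\dim N=2$. Split $g$ orthogonally over $\mathcal O_{V,\xi}$ into a non-degenerate form and a binary form with entries in $\mathfrak m$. Modulo $\mathfrak m^2$ the binary form is $\sum x_iQ_i$, with quadratic forms $Q_i$ on $N$ that do not depend on $w$.

Its determinant has order two along $F$, so some entry has order one. Hence there is an $i$ with $w_i=1$ and $Q_i\ne0$. The second inequality in (2) forces $Q_i(e_w)=0$. A non-zero binary form has at most two isotropic lines, so there are at most $2r$ choices for $w$. □

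After blowing up $V$ inside $D_0$, we may assume that all these divisors are components of $D_0$. Let $D$ be the sum of the remaining components. Using Proposition 1.2 again, we obtain the following.

**1.5 Corollary.** *There is a projective snc pair $(V,D)$ such that $U$ and $V\setminus D$ are isomorphic outside codimension two, and $g$ is a section of $\Omega^1_V(\log D)^{\otimes2}$. The divisor $E$ of $\eta\in H^0(V,2(K_V+D))$ is supported on $D$.*

## 2 The numerical dimension of the archimedean component

We now use that $\eta$ is a unit on the closed fibres of $X$ as well. The estimate along vertical divisors in the next proof is the one underlying Néron's $\omega$-minimal components ([BLR], 4.3) and the weight function of [MN].

**2.1 Proposition.** *For every very ample divisor $A$ on $V$, the numbers $h^0(V,mE+A)$, $m\ge0$, are bounded. Consequently, $K_V+D$ has numerical dimension $\kappa_\sigma=0$ in the sense of [Nak].*

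*Proof.* Spread out so that the divisor of $\eta$ on $\mathcal V$ is $\mathcal E=\sum n_i\mathcal D_i$, and so that sections $a_0,\dots,a_l$ generate $\mathcal O(\mathcal A)$. Fix $s\in S$. For a prime divisor $C$ on the regular integral space $X_R$ put
$$c_C=\max_j\operatorname{ord}_C(a_0/a_j).$$
Then $H=\sum c_CC$ is an effective, locally finite divisor on $X_R$.

Let $\sigma$ be a section of $\Omega^n_{\mathcal V_R/R}(\log\mathcal D)^{\otimes2m}\otimes\mathcal O(\mathcal A)$. Consider the rational function $f=\sigma/(a_0\eta^m)$. We claim that
$$\operatorname{div}(f)+H\ge0\quad\text{on }X_R.\tag{3}$$

By properness, $\operatorname{ord}_C$ has a centre on $\mathcal V_R$. Choose $j$ such that $a_j$ generates $\mathcal O(\mathcal A)$ there. Then $\sigma/a_j$ is a logarithmic pluricanonical form near the centre. It is regular along $C$, for the following reasons.

- If $C$ is horizontal, it is a divisor of $(V\setminus D)_L$ by Corollary 1.5.
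- If $C$ is vertical, then $\varpi$ is a uniformizer along $C$, because $X$ is smooth. A local equation $x$ of a component of $\mathcal D$ can be written as $\varpi^au$ with a unit $u$. So $d\log x=d\log u$ is regular.

As $\eta$ is a generator along $C$, we get $\operatorname{ord}_C(\sigma/(a_j\eta^m))\ge0$. Hence $\operatorname{ord}_Cf\ge-c_C$, which proves (3).

Now fix a component $D_i$ of $D$, and take the test disc $\varphi_1,\psi_1$ attached to it. The divisor $\psi_1^*H$ is defined by a non-zero element of $R[[t]]$. Let $c$ be an upper bound for the valuations of these elements as $i$ varies. It depends neither on $m$ nor on $\sigma$.

By (3), we have $v(\varphi_1^*f)\ge-c$. In local trivializations at $y$, the section $a_0$ is regular and $\eta$ is a unit times $x_1^{n_i}$. Therefore
$$v(\varphi_1^*\sigma)\ge mn_i-c.$$
By (1), the reduction of $\sigma$ modulo $\varpi$ vanishes to order at least $mn_i-c$ along $\mathcal D_{i,k}$.

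So reduction gives an injection
$$H^0(\mathcal V_R,m\mathcal E+\mathcal A)\otimes_Rk\hookrightarrow H^0(\mathcal V_k,\mathcal A_k+c\mathcal D_k).$$
The left side has dimension $h^0(V,mE+A)$, and the right side does not depend on $m$. □

## 3 Passage to a toric bundle

This section is geometric. It rests on the following results, and the way they are combined follows [DL] and [Dru].

**(A)** If a projective $\mathbb Q$-factorial dlt pair has $\kappa_\sigma=0$, then the minimal model program with scaling terminates. The log canonical class of the resulting minimal model is numerically trivial [Gon].

**(B)** If $(V,D)$ is a projective snc pair with $K_V+D$ pseudo-effective, then every torsion-free quotient of $\Omega^1_V(\log D)$ has non-negative degree on every movable curve class ([CP], Thm. 1.3).

**(C)** Let $\mathcal F$ be a reflexive sheaf on a projective klt variety $Y$, semistable for an ample class $H$. Assume that its orbifold Chern characters satisfy $\widehat{\mathrm{ch}}_1\cdot H^{n-1}=\widehat{\mathrm{ch}}_2\cdot H^{n-2}=0$. Then there is a finite Galois cover $Y'\to Y$, étale in codimension one, on which the reflexive pull-back of $\mathcal F$ is locally free and flat ([LuT], Thm. 1.4). A flat semistable bundle on a projective klt variety is numerically flat ([Dru], section 2).

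**(D)** Let $(Y,D_Y)$ be a projective log canonical pair with $D_Y$ reduced and $\mathbb Q$-Cartier, and with $Y$ klt. Assume that $\Omega_Y^{[1]}(\log D_Y)$ is locally free and numerically flat. Then $Y\setminus D_Y$ is smooth ([GKKP], Thm. 6.1). On the functorial log resolution $(Z,\Delta)$, which has $Z\setminus\Delta=Y\setminus D_Y$, this sheaf pulls back to $\Omega^1_Z(\log\Delta)$ ([DL], Lemma 2.10). Moreover, $(Z,\Delta)$ is an analytically locally trivial bundle over a hyperelliptic variety, whose fibre is a smooth projective toric variety with its boundary ([DL], Cor. 1.7).

In (D), the scheme of isomorphisms from a fixed fibre to the other fibres is a torsor under the automorphism group of the toric pair. So the bundle is étale locally trivial, and $Z\setminus\Delta$ is a torus bundle. We call such a pair $(Z,\Delta)$ a *toric bundle*.

These results are stated over $\mathbb C$. They apply over $\bar K$ because contractions, flips, finite covers étale in codimension one and functorial resolutions of $\bar K$-varieties are defined over $\bar K$.

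**3.1 Proposition.** *There are a toric bundle $(Z,\Delta)\to B$ over a hyperelliptic variety and a finite group $G$ acting faithfully on $(Z,\Delta)$, with the following properties. Put $P=Z\setminus\Delta$.*

a) *$P\to P/G$ is étale in codimension one, and $P/G$ is isomorphic to $U$ outside codimension two.*

b) *$\Omega^1_Z(\log\Delta)$ is numerically flat, and the pull-back of $\eta$ generates the square of its determinant.*

*Proof.* By Proposition 2.1 and (A), the pair $(V,D)$ has a minimal model $(Y,D_Y)$ with $K_Y+D_Y\equiv0$. It is $\mathbb Q$-factorial and dlt, so $Y$ is klt.

The push-forward of $E$ is effective and numerically trivial, hence zero. So $\eta$ generates $\mathcal O(2(K_Y+D_Y))$, and all components of $E$ are contracted. Conversely, the log discrepancy of a contracted divisor $F$ increases strictly, and the increase equals $\frac12\operatorname{ord}_FE$. Thus the contracted divisors are exactly the components of $E$. They lie in $D$, so $Y\setminus D_Y$ and $U$ are isomorphic outside codimension two.

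Put $\mathcal F=\Omega_Y^{[1]}(\log D_Y)$. A general complete intersection curve in $Y$ lies in the locus where $Y$ and $V$ are isomorphic, and it is movable on $V$. By (B), the sheaf $\mathcal F$, which has degree zero, is semistable.

By Lemma 1.3, $\nabla$ is a regular connection on $\mathcal F$ outside codimension two. Outside codimension three, $Y$ is covered by smooth orbifold charts which are étale in codimension one. On each chart, the connection extends to the reflexive pull-back of $\mathcal F$, which is therefore locally free.

These data are compatible. They pull back to a vector bundle with a holomorphic connection on a resolution of Mumford's global cover of a general complete intersection surface (see [LuT], section 2). The rational Chern classes of this bundle vanish by [Ati]. Hence the orbifold Chern numbers in (C) are zero.

Let $Y'\to Y$ be the cover given by (C), with group $G$, and let $D_{Y'}$ be the pull-back of $D_Y$. For $n=1$ take $Y'=Y$. The variety $Y'$ is klt and $(Y',D_{Y'})$ is log canonical. The reflexive pull-back of $\mathcal F$ is $\Omega^{[1]}_{Y'}(\log D_{Y'})$. It is still semistable, so it is numerically flat. Now apply (D). The action of $G$ lifts to the functorial resolution. □

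## 4 The structure of the archimedean component

So far $U$ is known only outside codimension two, and nothing is known about the fixed points of $G$. Both questions will be settled by lifting residue discs of $X$ to $Z$.

Call a smooth projective $S$-scheme $\mathcal B$ *hyperelliptic* if it has a finite étale Galois cover by an abelian scheme. Every hyperelliptic variety spreads out to such a scheme.

**4.1 Lemma.** *Every rational $S$-map from a regular scheme $W$ to a hyperelliptic scheme $\mathcal B$ is a morphism.*

*Proof.* By properness the map is defined in codimension one. By purity, the pull-back of the Galois cover extends to a finite étale cover $W'\to W$. The resulting rational map from $W'$ to the abelian scheme is a morphism by [BLR], Cor. 8.4/6. It is equivariant and so descends. □

Let $U'$ be the normalization of $U$ in the function field of $P$. By Proposition 3.1 a) and purity, $U'\to U$ is an étale $G$-torsor. Moreover, $U'$ and $P$ are isomorphic outside codimension two.

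By Lemma 4.1, the map $U'\dashrightarrow B$ is a morphism. Since $P\to B$ is affine and $U'$ is normal, $U'\dashrightarrow P$ is a morphism too. It is étale outside codimension two, hence étale. Being also birational and separated, it is an open immersion. From now on we regard $U'$ as a $G$-stable open subscheme of $P$.

Spread out $(Z,\Delta)\to B$ and the action of $G$, so that $\eta$ generates $\Omega^n_{\mathcal Z/S}(\log\Delta)^{\otimes2}$. Choose $s\in S$ with residue characteristic prime to $e=|G|$. Put
$$R'=R[\varpi'],\quad \varpi'^{\,e}=\varpi,\qquad L'=\operatorname{Frac}R',\qquad \mathbb D'=\operatorname{Spec}R'[[t]].$$
The group $\operatorname{Gal}(L'/L)$ is generated by $\rho:\varpi'\mapsto\zeta\varpi'$, where $\zeta$ is a primitive $e$-th root of unity. It acts on $\mathbb D'$ through the coefficients.

**4.2 Lemma.** *Let $x'\in U'(L')$ be a point whose image in $U$ is $L$-rational. Then there is a morphism $\psi:\mathbb D'\to\mathcal Z$ with the following properties.*

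a) *The generic fibre of $\psi$ maps to $U'$, and it sends $t=0$ to $x'$.*

b) *Pull-back induces an isomorphism $\psi^*\Omega^1_{\mathcal Z/S}(\log\Delta)\to\bigoplus R'[[t]]\,dt_i$.*

c) *If $x'\circ\rho=\gamma\circ x'$ for some $\gamma\in G$, then $\psi\circ\rho=\gamma\circ\psi$.*

*Proof.* By Lemma 1.1, the image of $x'$ extends to a section of $X_R$. Completing $X_R$ along this section gives $\iota:\mathbb D\to X_R$, with the section at $t=0$.

The pull-back of $U'\to U$ to $\mathbb D\setminus\{\varpi=0\}$ is a $G$-torsor, tamely ramified along $\varpi=0$. By Abhyankar's lemma ([SGA 1], XIII, 5.3), it splits on the generic fibre of $\mathbb D'$. So $\iota$ lifts there to a unique map $\psi$ into $U'$ with $\psi(0)=x'$.

By Lemma 4.1, the composite of $\psi$ with $Z\to B$ extends to $\mathbb D'\to\mathcal B$. The toric bundle becomes trivial over the strictly henselian scheme $\mathbb D'$. In a trivialization, $\psi$ is given by units of $R'[[t]][1/\varpi]$. Each of these is a power of $\varpi'$ times a unit of $R'[[t]]$. The vector of exponents lies in some cone of the complete fan of the fibre. So $\psi$ extends to $\mathbb D'$, which proves a).

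Local equations of $\Delta$ also pull back to powers of $\varpi'$ times units. Hence logarithmic forms pull back to regular ones. The square of the determinant of the map in b) sends the generator $\eta$ to $\iota^*\eta$. This is again a generator, because $g$ is a metric on $X$. This proves b).

In c), the two morphisms lift the same map to $U$ and agree at $t=0$. So they coincide. □

**4.3 Proposition.**

a) *$U'=P$.*

b) *If $\gamma\in G$ fixes a point $z\in Z(\bar K)$, then it acts trivially on the fibre of $\Omega^1_Z(\log\Delta)$ at $z$.*

*Proof.* a) Suppose $z\in P\setminus U'$. We may assume that $z$ is $K$-rational and extends to a section of $\mathcal Z\setminus\Delta$. The $R$-points with the same reduction as $z$ are Zariski dense. So one of them, say $x'$, lies generically in $U'$.

By Lemma 4.2 b), the corresponding $\psi$ identifies $R'[[t]]$ with the completed local ring of $\mathcal Z_{R'}$ at this reduction. Hence $z$ is the image of an $R'$-point of $\mathbb D'$. Lemma 4.2 a) gives $z\in U'$, a contradiction.

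b) We may assume that $z$ is $K$-rational, so that it extends to a $\gamma$-fixed section of $\mathcal Z$. As $e$ is invertible in $R$, the action can be linearized. Thus the completion of $\mathcal Z_R$ along the section is $R[[u_1,\dots,u_n]]$, with
$$\gamma^*u_i=\zeta^{a_i}u_i,\qquad 1\le a_i\le e.$$

Define an $R'$-point $x'$ by $u_i=c_i\varpi'^{\,a_i}$ with $c_i\in R$. A non-zero power series does not vanish at all these points. So we can choose the $c_i$ such that $x'\in P(L')=U'(L')$. By construction $x'\circ\rho=\gamma\circ x'$. In particular, the image of $x'$ in $U$ is $L$-rational.

By Lemma 4.2, $\psi$ identifies the fibre of $\Omega^1_{\mathcal Z/S}(\log\Delta)$ at the reduction of $z$ with $\bigoplus k\,dt_i$, and it intertwines $\gamma$ with $\rho$. But $\rho$ acts trivially on $\bigoplus k\,dt_i$.

So $\gamma$ acts trivially modulo $\varpi$ on the free $R$-module $z^*\Omega^1_{\mathcal Z/S}(\log\Delta)$. Since its order is invertible in $R$, it acts trivially. □

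*Proof of Theorem 0.3 a).* Let $q:Z\to\bar Z=Z/G$ be the quotient map, and put $\bar\Delta=q(\Delta)$. By Proposition 4.3 a), we have $\bar Z\setminus\bar\Delta=U$, and $q$ is étale over $U$. Thus $K_Z+\Delta=q^*(K_{\bar Z}+\bar\Delta)$, and the pair $(\bar Z,\bar\Delta)$ is log canonical. The variety $\bar Z$ has quotient singularities, so it is klt and $\mathbb Q$-factorial.

By Kempf's descent lemma, a $G$-vector bundle descends to the quotient if all stabilizers act trivially on the fibres. By Proposition 4.3 b), this applies to $\Omega^1_Z(\log\Delta)$. The descended bundle is the sheaf of invariants, which is $\Omega^{[1]}_{\bar Z}(\log\bar\Delta)$. It is numerically flat because its pull-back is.

By (D), $U$ is the open part of a toric bundle over a hyperelliptic variety. By Proposition 1.2, $g$ is logarithmic on this compactification. The forms $db_j,\ d\log t_i$ are a frame of the logarithmic cotangent bundle along entire fibres. So the coefficients of $g$ are regular on the complete fibres, and hence constant on them. Thus $g$ is invariant. □

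**4.4 Remark.** The fixed point condition is a real restriction. Consider the quotient of $\mathbb G_m^2$ by the free involution $(x,y)\mapsto(-x,y^{-1})$. It carries the complete flat metric $(d\log x)^2+(d\log y)^2$. It is unirational, so if it were a torus bundle over a hyperelliptic variety, it would be a torus. But its fundamental group is not abelian. Hence it is not the archimedean component of any model of type (GR).

## 5 Flatness and existence

Let $U\to B$ be a torus bundle over a hyperelliptic variety, with an invariant metric $g$. A torus over a normal variety splits on a finite étale cover. So some finite étale cover $P$ of $U$ is the $\mathbb G_m^r$-torsor of line bundles $L_1,\dots,L_r$ on an abelian variety $A$. Write $A(\mathbb C)=\mathbb C^q/\Lambda$.

By the Appell–Humbert theorem, the universal cover of $P(\mathbb C)$ is $\mathbb C^q\times\mathbb C^r$. The deck transformations have the form
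$$(z,w)\mapsto\big(z+\lambda,\ w+\pi H(z,\lambda)+\text{const}\big),\qquad\lambda\in\Lambda.\tag{4}$$
Here $H=(H_1,\dots,H_r)$ consists of the Hermitian forms of the $L_i$, taken linear in the first variable. For $u\in\mathbb C^q$ define an endomorphism of $\mathbb C^q\times\mathbb C^r$ by
$$N_u(z,w)=(0,\pi H(z,u)).$$

**5.1 Proposition.** *The metric $g$ is constant in the coordinates $(z,w)$, and every $N_u$ is skew for $g$.*

*Proof.* By invariance, the Gram matrix of $g$ is a holomorphic function $M(z)$ of $z$ alone. Put $J_u=1+N_u$. This matrix is antiholomorphic in $u$, and $J_{u+u'}=J_uJ_{u'}$. Invariance under (4) means
$$M(z)=J_\lambda^{T}M(z+\lambda)J_\lambda.$$
Hence $\tilde M(z)=J_z^{T}M(z)J_z$ is $\Lambda$-periodic.

The function $\tilde M$ is annihilated by $(\partial/\partial\bar z_j)^3$ for every $j$. Each non-trivial character of $\mathbb C^q/\Lambda$ is an eigenfunction of all $\partial/\partial\bar z_j$, with at least one non-zero eigenvalue. So the Fourier series of $\tilde M$ reduces to its constant term.

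It follows that $M(z)=J_{-z}^{T}\tilde MJ_{-z}$ is antiholomorphic as well as holomorphic. Thus $M=\tilde M$ is constant and $J_u^{T}MJ_u=M$ for all $u$. The part of first degree in $\bar u$ gives $N_u^{T}M+MN_u=0$. □

This proves Theorem 0.3 b). Part c) follows by spreading out and applying the next proposition. The resulting model is flat, so it solves the vacuum equations.

**5.2 Proposition.** *Let $\mathcal B$ be a hyperelliptic $S$-scheme. Let $\mathcal P\to\mathcal B$ be a torus bundle with an invariant metric $g$ over $S$. Then $(\mathcal P_K,g)$ is the generic fibre of a metric Néron model over $S$.*

*Proof.* Let $\mathcal N$ be the Néron lft-model of $\mathbb G_m$ over $S$ ([BLR], 10.1/5). Locally on $S$ it is a union of translates of $\mathbb G_{m,S}$ by elements of $K^*$. So $d\log t$ generates $\Omega^1_{\mathcal N/S}$.

Trivialize $\mathcal P$ on an étale covering $\{\mathcal B_\alpha\}$ of $\mathcal B$. By the mapping property of $\mathcal N^r$, the transition maps extend uniquely to the schemes $(\mathcal B_\alpha\times_{\mathcal B}\mathcal B_\beta)\times_S\mathcal N^r$. By uniqueness they still satisfy the cocycle condition. So the $\mathcal B_\alpha\times_S\mathcal N^r$ glue to a smooth, separated algebraic space $X\to\mathcal B$.

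In the frame $db_j,\ d\log t_i$, the Gram matrix of $g$ is an invertible matrix over $\mathcal B_\alpha$. So $g$ extends to a metric on $X$.

Finally, let $W\to S$ be smooth and let $W_K\to\mathcal P_K$ be a morphism. Its composite with the projection extends to $W\to\mathcal B$, by Lemma 4.1 applied on an étale atlas. Over each $\mathcal B_\alpha$, the remaining component extends by the mapping property of $\mathcal N^r$. These extensions glue by uniqueness. □

*Proof of Corollary 0.4.* Part a) follows from flatness.

For b), enlarge $K$ and shrink $S$. By the universal property, the component of $X$ belonging to $U$ is then the model constructed in Proposition 5.2. If $r>0$, its fibres over closed points of $\mathcal B$ are not quasi-compact. So $r=0$ and $U$ is hyperelliptic.

Choose a finite étale cover $A\to U$ by an abelian variety. By the Chevalley–Weil theorem, all points of $U$ rational over the original field lift to $A(K')$ for a single number field $K'$. This group is finitely generated by the Mordell–Weil theorem. □

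*Physical interpretation.* No open part of a curved algebraic space-time over $K$ extends to a model of type (GR), even after finitely many primes are removed. This applies to the Schwarzschild, curved Kasner and Robertson–Walker solutions of [Sch], section 2.1. The proof never uses the field equations. A theory with curvature must therefore weaken (i) or (ii) at infinitely many primes.

## 6 The special role of dimension six

We keep the notation of Proposition 5.1.

*Proof of Theorem 0.5 a).* Write $H=\sum_{j=1}^dh_j\xi_j$, where $h_1,\dots,h_d$ is a basis of the real span of $H_1,\dots,H_r$. The vectors $\xi_j\in\mathbb R^r$ are linearly independent. Hermitian forms which are independent over $\mathbb R$ are independent over $\mathbb C$. So the values of $H$ span the same complex space as the $\xi_j$.

Every $N_u$ is skew and kills $0\times\mathbb C^r$. Hence the vectors $(0,\xi_j)$ are orthogonal to $0\times\mathbb C^r$. As $g$ is non-degenerate, the linear forms
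$$\theta_j(z)=g\big((0,\xi_j),(z,0)\big)$$
are linearly independent. Therefore $d\le\min(q,r)$, and $n\le5$ gives $d\le2$. Skewness also gives
$$\sum_{j=1}^d\theta_j(z)\,h_j(z,u)=0\qquad\text{for all }z,u.\tag{5}$$

This is impossible for $d=1$. For $d=2$ it forces
$$h_1(z,u)=\theta_2(z)\overline{\ell(u)},\qquad h_2(z,u)=-\theta_1(z)\overline{\ell(u)}$$
with a non-zero linear form $\ell$. Since $h_1$ and $h_2$ are Hermitian, $\ell$ is proportional to both $\theta_2$ and $\theta_1$. This is a contradiction.

Hence $H=0$, and all $L_i$ lie in $\operatorname{Pic}^0(A)$. So $P$ is a semi-abelian variety ([Ser], Chap. VII, §3). By Proposition 5.1, $g$ is translation invariant on it. □

For $d=3$, equation (5) is solved by the cross product. The example below is an arithmetic counterpart of Baues's flat homogeneous manifolds of signature $(3,3)$ ([Bau], Example 4.3). For quasi-projective varieties with nilpotent, non-abelian fundamental group, see [CDY].

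*Proof of Theorem 0.5 b).* The curve $y^2=x^3-x$ has potentially good reduction everywhere. So for a suitable $K$ there is an elliptic scheme $\mathcal C$ over $\mathcal O_K$ with multiplication by $\mathbb Z[i]$, whose module of invariant differentials has a generator $\theta$. Put $\mathcal A=\mathcal C^3$, with projections $p_j$, and let $\theta_j=p_j^*\theta$. Over $\mathbb C$ choose coordinates with $\theta_j=dz_j$.

For each cyclic permutation $(j,l,m)$ of $(1,2,3)$, let $\mathcal L_j$ be the pull-back of the Poincaré bundle on $\mathcal C\times\mathcal C$ under $(p_l,\,i\circ p_m)$. The Hermitian form of the Poincaré bundle is $c(z_1\bar u_2+z_2\bar u_1)$ for a real constant $c\neq0$. So the Hermitian form of $\mathcal L_j$ is
$$H_j(z,u)=-ic\,(z_l\bar u_m-z_m\bar u_l).$$
In particular,
$$\sum_jz_jH_j(z,u)=0.\tag{6}$$

Let $\mathcal P\to\mathcal A$ be the associated $\mathbb G_m^3$-torsor. On a trivializing open cover $\{\mathcal A_\alpha\}$, with fibre coordinates $t_j^\alpha$, put
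$$g^\alpha=\sum_j\big(\theta_j\otimes d\log t_j^\alpha+d\log t_j^\alpha\otimes\theta_j\big).$$
The differences $g^\alpha-g^\beta$ form a cocycle with values in the sheaf $\Sigma$ of symmetric tensors in $\Omega_{\mathcal A/S}^{\otimes2}$. This sheaf is free. So $H^1(\mathcal A,\Sigma)$ is a projective $\mathcal O_K$-module, and by GAGA it injects into the corresponding analytic cohomology group.

By (6), the tensor $\sum_j(dz_j\otimes dw_j+dw_j\otimes dz_j)$ is invariant under the transformations (4). It descends to $\mathcal P(\mathbb C)$, where it differs from each $g^\alpha$ by a holomorphic section of $\Sigma$. So the cocycle is a coboundary analytically, and therefore already over $\mathcal O_K$.

After adding suitable sections of $\Sigma$, the $g^\alpha$ thus glue to an invariant tensor $g$ on $\mathcal P$. Its Gram matrix in the frame $\theta_j,\ d\log t^\alpha_j$ is
$$\begin{pmatrix}*&1_3\\1_3&0\end{pmatrix}.$$
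This is invertible at every prime, including those above $2$. Proposition 5.2 now yields a model of type (GR) over $\operatorname{Spec}\mathcal O_K$ with generic fibre $\mathcal P_K$.

By (4), the commutator of lifts of $\lambda,\mu\in\Lambda$ is the translation by $\pm2\pi i\operatorname{Im}H(\lambda,\mu)$. This pairing is non-zero on every sublattice of finite index. So $\pi_1(\mathcal P(\mathbb C))$ has no abelian subgroup of finite index, and no finite étale cover of $\mathcal P_{\bar K}$ is semi-abelian. □

**6.1 Remark.** Theorem 0.3 classifies the archimedean components over $\bar K$. It does not decide which $K$-forms have a metric Néron model over a prescribed $S$. That question depends on the primes of bad reduction.
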